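\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[a4paper,left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{propA}{Proposition A}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal B}
\newcommand{\dOmega}{{\partial\Omega}}
\newcommand{\Omegabar}{\overline{\Omega}}

\begin{document}
\title[Uniform bounds without blow-up analysis]{Uniform bounds in conformal dimension\\ without blow-up analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short proof of the a-priori estimates of Mancini and Romani for the Dirichlet problem for $(-\Delta)^mu=h(x,u)$ in dimension $2m$, with $h$ superlinear and at most exponential. We treat the ball and, under an energy bound, every smooth bounded domain. The blow-up analysis and the classification of entire solutions are replaced by the concavity of one explicit function of one variable. It shows that a large maximum can only be attained exponentially close to the boundary, and this is then easy to exclude. The proof is the same for all $m\geq1$, and on the ball it removes one of the original hypotheses.
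\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns $L^\infty$ a-priori estimates for the problem
\begin{equation}\label{P}\tag{P}
\begin{cases}
(-\Delta)^mu=h(x,u)\quad&\mbox{in }\Omega,\\
u=\partial_nu=\cdots=\partial_n^{m-1}u=0\quad&\mbox{on }\dOmega,
\end{cases}
\end{equation}
where $m\geq1$, $N=2m$, and $\Omega\subset\R^N$ is a bounded domain of class $C^{2m,\gamma}$ with outer unit normal $n$.

For $m=1$ the classical references are de Figueiredo, Lions and Nussbaum \cite{dFLN}, who control solutions near the boundary by moving planes, and Brezis and Merle \cite{BM}, who treat the growth $e^t$ in the interior. For general $m$, Mancini and Romani \cite{MR} obtained uniform bounds for a class of superlinear growths ranging up to the exponential one and containing, for instance, $e^t(1+t)^{-q}$; see \cite{Rom} for the $N$-Laplacian. Recently do \'O, Sani and Silva \cite{dOSS1} studied the ball of $\R^4$ through a Brezis--Merle inequality. They need no separation of variables at infinity, but they require either $h\leq Ce^{t^\alpha}$ with $\alpha<1$ or $h$ comparable to $e^t$, which leaves out the intermediate growths.

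The proof in \cite{MR} follows the scheme of Robert and Wei \cite{RoWe}. An unbounded sequence of solutions is rescaled, and its limit is identified by the classification theorems of Lin \cite{Lin} and Martinazzi \cite{Mart}. All concentration points are then extracted by induction. The interior ones are excluded by a comparison with measure data, and those on the boundary by a local Poho\v{z}aev identity and a study of the weak limit.

Here we work with a single solution and a single maximum point. Let $M$ be the maximum and $d$ the distance of that point from $\dOmega$. Green's formula bounds the solution from below by a radial function which is concave in $\log r$, and under an energy bound this gives $d\leq e^{-cM}$ for large $M$. On the ball, moving planes give $d\geq c$. On a general domain, one global Rellich inequality gives $d\geq cM^{-2}$. In both cases $M$ is bounded.

\vskip0.2truecm
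As in \cite{MR}, $h:\Omega\times\R\to[0,+\infty)$ is a Carath\'eodory function such that:
\begin{enumerate}[H1)]
\item $h$ is bounded on $\Omega\times[0,\tau]$ for every $\tau>0$;
\item $h(x,t)/(a(x)f(t))\to1$ as $t\to+\infty$, uniformly in $\Omega$, where $0<a\in L^\infty(\Omega)\cap C(\Omega)$, and $0<f\in C^1([0,+\infty))$ is nondecreasing for large $t$ and satisfies
$$\lim_{t\to+\infty}\frac{f(t)}t=+\infty,\qquad\lim_{t\to+\infty}\frac{f'(t)}{f(t)}=:\beta\in[0,+\infty).$$
\end{enumerate}
When $\Omega$ is a ball, which after scaling we take to be the unit ball $\B$, we also use the following condition:
\begin{enumerate}[H1)]\setcounter{enumi}{2}
\item for some $\bar r,\bar\delta>0$, in the region $1-\bar r<|x|<1$, $t\geq0$, the function $h$ is nondecreasing in $t$ and $C^1$ in $x$, and $\nabla_xh(x,t)\cdot e\leq0$ for every unit vector $e$ with $\big|e-\frac x{|x|}\big|\leq\bar\delta$.
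\end{enumerate}

\begin{defn}
A \textit{weak solution} of \eqref{P} is a function $u\in H^m_0(\Omega)$ such that $\int_\Omega D^mu\cdot D^m\varphi=\int_\Omega h(x,u)\varphi$ for all $\varphi\in H^m_0(\Omega)$.
\end{defn}

Here $D^j$ is the full tensor of derivatives of order $j$. For $m=2$ the left-hand side equals $\int_\Omega\Delta u\Delta\varphi$.

\begin{thm}\label{ball}
Let $\Omega=\B$ and assume (H1)--(H3). Then the set of weak solutions of \eqref{P} is bounded in $L^\infty(\B)$.
\end{thm}

On other domains solutions may change sign, so in the next theorem (H1) is understood on $\Omega\times[-\tau,\tau]$. This reading is implicit in \cite{MR}, where the growth bound on $h$ is applied to all values of the solutions. Set $F(t):=\int_0^tf(s)ds$ and $H(x,t):=\int_0^th(x,s)ds$.

\begin{thm}\label{domain}
Assume (H1)--(H2) with $a\geq a_0>0$. If $\beta>0$, assume also that there are a neighborhood $\omega$ of $\dOmega$ in $\Omega$ and nonnegative functions $b_1\in L^\infty(\omega)$, $b_2\in L^1(\omega)$ with
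\begin{equation}\tag{H4}\label{H4}
|\nabla_xH(x,t)|\leq b_1(x)F(t)+b_2(x)\qquad\mbox{for }x\in\omega,\ t\geq0.
\end{equation}
Then, for every $\Lambda>0$, the set of weak solutions of \eqref{P} with $\int_\Omega h(x,u)dx\leq\Lambda$ is bounded in $L^\infty(\Omega)$.
\end{thm}

\noindent We comment briefly on the statements and on the sources of the proofs.
\begin{enumerate}
\item These theorems contain Theorems 1.2 and 1.3 of \cite{MR}, its two main results, together with their polyharmonic versions. On the ball, \cite{MR} assumes in addition that $\inf a>0$ or that $f(t)/t^\alpha\to+\infty$ for some $\alpha>1$. On general domains it assumes $a\in C(\Omegabar)$. Neither condition is needed here.
\item We quote only Boggio's formula, the inequalities of Hardy and Adams, and linear elliptic regularity.
\item Section \ref{SecBall} keeps the strategy of \cite{dFLN,BGW,MR}. It is shortened by a quantitative form of the reflection step, Lemma \ref{gap}.
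\item Two known ideas lie behind Section \ref{SecMax}. Finite mass forces an entire solution of Liouville's equation to decay at a minimal logarithmic rate \cite{CL,Lin}, and a mass strictly above the corresponding threshold yields a $\sup+\inf$ inequality \cite{Sh}. We apply both directly to the given solution. Green's formula at a maximum point was used in place of blow-up by Kamburov and Sirakov \cite{KS} for the Lane--Emden equation.
\item Section \ref{SecDomain} uses Rellich's multiplier. Playing the resulting boundary integral against the distance of a peak from $\dOmega$ is familiar from problems with critical Sobolev exponent; see \cite{Rey} and \cite[Section 2.4]{FKK}.
\end{enumerate}

\begin{remark}
Choose $T$ with $f'\geq0$ on $[T,+\infty)$. From now on we replace $f$ by $t\mapsto f(\max\{t,T\})$. This changes $F$ on $[0,+\infty)$ by a bounded function, so \eqref{H4} is preserved. Now $f$ is nondecreasing on $\R$ and $\inf f>0$. Integrating $f'/f$, we find that as $t\to+\infty$
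\begin{equation}\label{flim}
\frac{f(t-s)}{f(t)}\to e^{-\beta s}\ \mbox{ locally uniformly in }s,\qquad\frac{\log f(t)}t\to\beta.
\end{equation}
Moreover, (H1)--(H2) give
\begin{equation}\label{growth}
\tfrac12a(x)f(t)-C\leq h(x,t)\leq Cf(t)
\end{equation}
for $t\geq0$. In the setting of Theorem \ref{domain} this holds for $t\geq-\tau$, with $C=C(\tau)$.
\end{remark}

\begin{remark}\label{reg}
Suppose that a weak solution $u$ takes its values in a range where \eqref{growth} holds. Then $h(x,u)\leq Ce^{C|u|}$, which belongs to every $L^p(\Omega)$, $p<\infty$, by \cite{Adams}. By the $L^p$ theory \cite[Theorem 2.20]{GGS}, $u\in W^{2m,p}(\Omega)$ for all such $p$. Hence $u\in C^{2m-1}(\Omegabar)$, the function $g:=h(\cdot,u)$ is bounded, and
$$u(x)=\int_\Omega G(x,y)g(y)dy\qquad\mbox{for all }x\in\Omega,$$
where $G$ is the Green function of $(-\Delta)^m$ with Dirichlet conditions.
\end{remark}

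Section \ref{SecBall} contains the boundary and energy estimates on the ball. The estimate $d\leq e^{-cM}$ and Theorem \ref{ball} are proved in Section \ref{SecMax}, and Theorem \ref{domain} in Section \ref{SecDomain}. The only property of $G$ that we need on general domains is proved in Appendix A.

\vskip0.2truecm
\underline{\textbf{Notation:}} We put $d_\Omega(x):=\operatorname{dist}(x,\dOmega)$ and $B_r:=B_r(0)$. The letters $c,C$ stand for positive constants that do not depend on the solution.

\section{Boundary and energy estimates on the ball}\label{SecBall}

In this section $u$ is a weak solution under the assumptions of Theorem \ref{ball}, and $g=h(\cdot,u)$. We prove the following.

\begin{prop}\label{boundary}
There are $r_1\in(0,1)$ and $C>0$, independent of $u$, such that
$$u\geq0\ \mbox{ in }\B,\qquad u\leq C\ \mbox{ in }\B\setminus B_{r_1},\qquad\int_\B f(u)dx\leq C.$$
\end{prop}

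Let $\rho(x):=1-|x|^2$. For $N=2m$, Boggio's formula \cite[Lemma 2.27]{GGS} can be written as
\begin{equation}\label{boggio}
G(x,y)=\Phi\bigg(\frac{\rho(x)\rho(y)}{|x-y|^2}\bigg),\qquad\Phi(0)=0,\quad s\Phi'(s)=k\Big(\frac s{1+s}\Big)^m,
\end{equation}
with $k=k(m)>0$. Testing \eqref{P} with $\int_\B G(\cdot,y)\psi(y)dy\geq0$, where $0\leq\psi\in C_c^\infty(\B)$, gives $\int_\B u\psi\geq0$. So $u\geq0$ and Remark \ref{reg} applies. We may assume $u\not\equiv0$, so that $I:=\int_\B\rho^mg>0$.

We treat the factor $\rho(x)$ in \eqref{boggio} as an independent variable $t\in[0,1]$, and set
$$U(x,t):=\int_\B\Phi\bigg(\frac{t\rho(y)}{|x-y|^2}\bigg)g(y)dy.$$
Then $u(x)=U(x,\rho(x))$ and $U(x,0)=0$. Since $t\rho(y)+|x-y|^2\leq5$, \eqref{boggio} gives $t\,\partial_tU\geq k5^{-m}It^m$. Therefore
\begin{equation}\label{mono}
t\mapsto U(x,t)-\eta t^m\ \mbox{ is nondecreasing},\qquad\mbox{where }\eta:=\frac{kI}{m5^m}>0.
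\end{equation}
In particular $u\geq\eta\rho^m$.

\begin{lem}\label{L1}
We have $I\leq C$ and $\int_\B u\leq C$.
\end{lem}
\begin{proof}
On $B_{1/2}$ we have $u\geq cI$ and $a\geq c$, so \eqref{growth} yields $I\geq cf(cI)-C$. As $f$ is superlinear, $I\leq C$. Since $(-\Delta)^m\rho^m$ is a positive constant, testing \eqref{P} with $\rho^m$ gives $\int_\B u=cI$.
\end{proof}

Fix a unit vector $e$. For $\lambda\in(0,1)$ let
$$\Sigma_\lambda:=\{x\in\B\,|\,x\cdot e>\lambda\},\qquad x':=x-2(x\cdot e-\lambda)e.$$
For $x\in\Sigma_\lambda$ we have $\rho(x')>\rho(x)$, and the segment $[x',x]$ lies in $\{z\in\B\,|\,z\cdot e>2\lambda-1\}$. By (H3) there is thus $\lambda_0\in(\frac12,1)$, depending only on $\bar r$ and $\bar\delta$, such that
\begin{equation}\label{hmono}
h(x',s)\geq h(x,t)\qquad\mbox{if }\lambda\in[\lambda_0,1),\ x\in\Sigma_\lambda,\ s\geq t\geq0.
\end{equation}

\begin{lem}\label{gap}
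Let $\lambda\in[\lambda_0,1)$. If $u(x')\geq u(x)$ for all $x\in\Sigma_\lambda$, then
$$u(x')-u(x)\geq\eta\big(\rho(x')^m-\rho(x)^m\big)\qquad\mbox{for all }x\in\Sigma_\lambda.$$
\end{lem}
\begin{proof}
Fix $x\in\Sigma_\lambda$ and put $t=\rho(x')$. By \eqref{mono} it is enough to show $U(x',t)\geq U(x,t)$, that is, $\int_\B Jg\geq0$ for
$$J(y):=\Phi\bigg(\frac{t\rho(y)}{|x'-y|^2}\bigg)-\Phi\bigg(\frac{t\rho(y)}{|x-y|^2}\bigg).$$
Outside $\Sigma_\lambda$ we have $|x'-y|\leq|x-y|$, so $J\geq0$. For $y\in\Sigma_\lambda\setminus\{x\}$ we have $|x-y|<|x'-y|$. Since $\Phi(s)$ and $s\Phi'(s)$ are increasing, the function
$$\Psi(s):=\Phi\big(s/|x-y|^2\big)-\Phi\big(s/|x'-y|^2\big)$$
is nonnegative and increasing. Hence
$$J(y')=\Psi(t\rho(y'))\geq\Psi(t\rho(y))=-J(y)\geq0.$$
Also $g(y')\geq g(y)\geq0$ by \eqref{hmono}. Thus $\int_\B Jg\geq\int_{\Sigma_\lambda}\big(J(y)g(y)+J(y')g(y')\big)dy\geq0$.
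\end{proof}

\begin{lem}\label{planes}
For all $\lambda\in[\lambda_0,1)$ and $x\in\Sigma_\lambda$ we have $u(x')\geq u(x)$.
\end{lem}
\begin{proof}
Consider, for $x\cdot e>\lambda$, the quotient
$$Q(x,\lambda):=\frac{u(x')-u(x)}{\rho(x')^m-\rho(x)^m}.$$
By Cauchy's mean value theorem, it is the value at some point between $x'$ and $x$ of
$$q(z):=\frac{\partial_eu(z)}{\partial_e(\rho^m)(z)}=-\frac{\partial_eu(z)}{2m\,(z\cdot e)\,\rho(z)^{m-1}}.$$
Since $u\in C^m(\overline\B)$ and $D^ju=0$ on $\partial\B$ for $j\leq m-1$, Taylor's formula along radii shows that $q$ extends continuously to $\overline\B\cap\{z\cdot e>0\}$. So $Q$, extended by $q(x)$ where $x\cdot e=\lambda$, is continuous on the compact set
$$\{(x,\lambda)\in\overline\B\times[\lambda_0,1]\,|\,x\cdot e\geq\lambda\}.$$
The only point of this set with $\lambda=1$ is $(e,1)$. There $Q\geq\eta$, because $Q(e,\lambda)=u(e')/\rho(e')^m\geq\eta$ for $\lambda<1$.

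Suppose that $Q\leq0$ somewhere, and let $\bar\lambda<1$ be the largest $\lambda$ for which this happens. For $\lambda\in(\bar\lambda,1)$, Lemma \ref{gap} gives $Q(\cdot,\lambda)\geq\eta$ on $\Sigma_\lambda$. By continuity $Q(\cdot,\bar\lambda)\geq\eta$ on $\Sigma_{\bar\lambda}$, and then on its closure. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{boundary}]
Let $r_1:=(1+\lambda_0)/2$ and $x\in\B\setminus B_{r_1}$. By Lemma \ref{planes}, applied in all directions, $u\geq u(x)$ on the set of reflected points
$$\{x-se\,|\,|e|=1,\ 0<s\leq2(x\cdot e-\lambda_0)\}\subset\B.$$
The measure of this set is $\frac{2^N}N\int_{|e|=1}(x\cdot e-\lambda_0)_+^N\,de\geq c$. Hence $u(x)\leq C$ by Lemma \ref{L1}. On $B_{r_1}$ both $a$ and $\rho$ are bounded away from zero, so \eqref{growth} gives $\int_{B_{r_1}}f(u)\leq C(I+1)\leq C$.
\end{proof}

\section{Estimates around a maximum point}\label{SecMax}

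Now $\Omega$ is again a general domain. Let $\kappa>0$ be the constant for which $\kappa\log\frac1{|x|}$ is a fundamental solution of $(-\Delta)^m$ in $\R^N$. In Appendix A we check that
\begin{equation}\label{green}
\bigg|G(x,y)-\kappa\log\bigg(1+\frac{d_\Omega(x)}{|x-y|}\bigg)\bigg|\leq C\qquad\mbox{for }x,y\in\Omega,\ x\neq y.
\end{equation}
The next proposition is the main step. It uses the equation only through a differential inequality.

\begin{prop}\label{key}
For every $K>0$ there are $M_0\geq1$ and $c_0>0$, depending only on $K$, $f$ and $\Omega$, with the following property. Let $u\in H^m_0(\Omega)\cap C(\Omegabar)$ satisfy
$$0\leq(-\Delta)^mu\leq Kf(u),\qquad\int_\Omega f(u)dx\leq K.$$
Let $M:=\max u=u(x_0)$ and $d:=d_\Omega(x_0)$. If $M\geq M_0$, then
$$\beta>0,\qquad d\leq e^{-c_0M},\qquad\int_{B_{d/2}(x_0)}f(u)dx\geq c_0.$$
\end{prop}

\begin{proof}
Take $x_0=0$, and put $g:=(-\Delta)^mu$ and $\mu:=f(M)^{-1/N}$. Then $0\leq g\leq K\mu^{-N}$ and $\int_\Omega g\leq K^2$. For $r\geq0$ define
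$$V(r):=\kappa\int_\Omega\log\frac{d+|y|}{r+|y|}\,g(y)dy,\qquad\sigma(r):=-rV'(r)=\kappa\int_\Omega\frac r{r+|y|}\,g(y)dy.$$
Clearly $V(d)=0$, and $\sigma$ is nondecreasing with values in $[0,\kappa K^2]$. Since $d_\Omega(x)\geq d-|x|$ and $|x-y|\leq|x|+|y|$, Green's formula and \eqref{green} give
\begin{equation}\label{minorant}
|V(0)-M|\leq C,\qquad u(x)\geq V(|x|)-C\quad\mbox{for }|x|<d.
\end{equation}
Splitting the integral at $|y|=\mu$, we find
$$V(0)-V(\mu)=\kappa\int_\Omega\log\Big(1+\frac\mu{|y|}\Big)g\,dy\leq\kappa K\int_{B_1}\log\Big(1+\frac1{|y|}\Big)dy+\kappa K^2\log2.$$
As $\sigma$ is nondecreasing, it follows that
\begin{equation}\label{Vlow}
V(r)\geq M-C-\sigma(r)\log(r/\mu)\qquad\mbox{for }r\geq\mu.
\end{equation}

\textit{The energy bound forces a large slope.} Fix $R>1$, put $\theta:=\sigma(R\mu)$, and let $M$ be large in terms of $R$. By \eqref{Vlow} we have $V(2R\mu)>0=V(d)$, so $R\mu<d/2$. By \eqref{minorant} and \eqref{Vlow},
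$$u(\mu x)\geq M-C_1-\theta\log|x|\qquad\mbox{for }1\leq|x|\leq R,$$
with $C_1$ independent of $R$. Since $\theta\leq\kappa K^2$, the first limit in \eqref{flim} gives $f(u(\mu x))\geq\frac12e^{-\beta C_1}|x|^{-\beta\theta}f(M)$ for these $x$. Integrating, and using $\mu^Nf(M)=1$, we obtain
\begin{equation}\label{mass}
K\geq\int_{B_{d/2}}f(u)dx\geq c_1\int_1^Rs^{N-1-\beta\theta}ds,
\end{equation}
where $c_1>0$ does not depend on $R$. We now choose $R$ with $c_1\log R>K$, and then $\delta>0$ with $c_1\int_1^Rs^{-1-\delta}ds>K$. Then \eqref{mass} forces
$$\beta\theta>N+\delta.$$
In particular $\beta>0$. As $\theta\leq\kappa K^2$, \eqref{mass} also gives the lower bound for $\int_{B_{d/2}}f(u)$.

\textit{A large slope forces a small distance.} On $[R\mu,d]$ we have $\sigma\geq\theta$, so
$$M+C\geq V(R\mu)-V(d)\geq\frac{N+\delta}\beta\log\frac d{R\mu}.$$
By the second limit in \eqref{flim}, as $M\to+\infty$,
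$$\log d\leq\frac{\beta M}{N+\delta}-\frac{\log f(M)}N+C=-\Big(\frac\beta N-\frac\beta{N+\delta}+o(1)\Big)M.$$
This gives $d\leq e^{-c_0M}$ for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ball}]
By Proposition \ref{boundary} and \eqref{growth}, all solutions are nonnegative and satisfy the hypotheses of Proposition \ref{key} with the same $K$. If $M=\max u$ exceeds both $M_0$ and the constant of Proposition \ref{boundary}, then $x_0\in B_{r_1}$. Hence $1-r_1\leq d\leq e^{-c_0M}$, which bounds $M$.
\end{proof}

\section{The case of general smooth domains}\label{SecDomain}

Let $u$ be as in Theorem \ref{domain} and $g=h(\cdot,u)$. Constants may now depend on $\Lambda$. By \eqref{green} we have $G\geq-C$. Testing \eqref{P} with $\int_\Omega G(\cdot,y)\psi(y)dy$, where $0\leq\psi\in C_c^\infty(\Omega)$, we get $\int_\Omega u\psi\geq-C\Lambda\int_\Omega\psi$, that is,
$$u\geq-C\Lambda.$$
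So \eqref{growth} and Remark \ref{reg} apply, and $\int_\Omega f(u)\leq C$ because $a\geq a_0$. Thus $u$ satisfies the hypotheses of Proposition \ref{key} with a fixed $K$. This already proves the theorem when $\beta=0$.

From now on $\beta>0$ and $M=\max u\geq M_0$. If $\phi\in H^m(\Omega)$ and $D^j\phi=0$ on $\dOmega$ for $j\leq m-2$, then $m$ integrations by parts give
\begin{equation}\label{parts}
\int_\Omega g\phi=\int_\Omega D^mu\cdot D^m\phi-\int_\dOmega\partial_nD^{m-1}u\cdot D^{m-1}\phi.
\end{equation}
We use this identity with two test functions.

\begin{lem}\label{rellich}
We have $\int_\dOmega|D^mu|^2\leq CM$.
\end{lem}
\begin{proof}
First, $\|u\|_{H^m}^2\leq C\int_\Omega gu\leq CM$. Fix a smooth vector field $X$ with $X\cdot n\geq1$ on $\dOmega$, which vanishes outside a thin collar of $\dOmega$ contained in $\omega$. Take $\phi=X\cdot\nabla u$. In $\Omega$ we have
$$D^mu\cdot D^m\phi=\tfrac12X\cdot\nabla|D^mu|^2+O\Big(\sum_{j\leq m}|D^ju|^2\Big).$$
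On $\dOmega$, the Dirichlet conditions give $D^{m-1}\phi=(X\cdot n)\,\partial_nD^{m-1}u$ and $|\partial_nD^{m-1}u|=|D^mu|$. So \eqref{parts} and the divergence theorem yield
$$\frac12\int_\dOmega(X\cdot n)|D^mu|^2\leq CM-\int_\Omega g\,X\cdot\nabla u.$$
On $\{u\leq1\}$ we have $g\leq C$, so this set contributes at most $C\|\nabla u\|_{L^1}\leq CM$ to the last integral. The function $H(x,\max\{u,1\})-H(x,1)$ has compact support in $\Omega$. Hence the chain rule\footnote{If $\nabla_xH$ is only a weak derivative, first mollify $h$ in $x$. The resulting bound passes to the limit, because $x\mapsto h(x,\cdot)$ belongs to $L^1(\Omega;C([0,M]))$.} gives
$$-\int_{\{u>1\}}g\,X\cdot\nabla u=\int_{\{u>1\}}\Big[H(x,t)\operatorname{div}X+X\cdot\nabla_xH(x,t)\Big]_{t=1}^{t=u(x)}dx.$$
By \eqref{growth} and \eqref{H4}, this is at most $C+C\int_{\{u>1\}}F(u)$. Since $F(u)\leq Mf(u)$ on that set, the lemma follows.
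\end{proof}

The second test function detects mass close to the boundary. The following estimate is linear and uses only $g\geq0$.

\begin{lem}\label{test}
If $x_0\in\Omega$ and $d=d_\Omega(x_0)$ is small in terms of $\Omega$, then
$$\int_{B_{d/2}(x_0)}g\leq C\sqrt d\,\big(\|u\|_{L^\infty(\Omega)}+\|D^mu\|_{L^2(\dOmega)}\big).$$
\end{lem}
\begin{proof}
Fix $\rho\in C^{2m}(\Omegabar)$ with $cd_\Omega\leq\rho\leq Cd_\Omega$. Fix also $R_0>0$ such that $\Omega$ has an exterior tangent ball of radius $R_0$ at each boundary point, and suppose $d<R_0$. Let $\xi\in\dOmega$ be a point nearest to $x_0$, and put
$$p:=\xi+R_0n(\xi),\qquad z:=\xi+d\,n(\xi),\qquad r:=|x-z|.$$
For $x\in\Omegabar$ we have $|x-p|\geq R_0$, $d\leq r\leq C$ and $\rho(x)\leq Cr$. The Poisson kernel
$$P(x):=\frac{|x-p|^2-|z-p|^2}{r^N}=r^{2-N}+\frac{2(z-p)\cdot(x-z)}{r^N}$$
is harmonic away from $z$. In $\Omegabar$ it satisfies $P\geq R_0d\,r^{-N}$ and $|D^jP|\leq Cr^{1-N-j}$ for $j\leq2m$. Take $\phi:=\rho^{m-1}P\geq0$. We claim that
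\begin{equation}\label{phi}
\phi\geq cd^{-m}\mbox{ in }B_{d/2}(x_0),\quad|D^{m-1}\phi|\leq Cr^{1-N}\mbox{ on }\dOmega,\quad|\Delta^m\phi|\leq Cr^{1-3m}\mbox{ in }\Omega.
\end{equation}

The first two bounds are immediate. For the third, fix $x\in\Omega$ and let $\ell$ be the first-order Taylor polynomial of $\rho$ at $x$. The Laplacian sends $\ell^i$ times a harmonic function to a sum of such products with lower powers of $\ell$. Hence $\Delta^m(\ell^{m-1}P)=0$. So, when $\Delta^m(\rho^{m-1}P)$ is expanded at $x$ by Leibniz's rule, the terms containing only $\rho$ and $\nabla\rho$ cancel. Every factor $D^i\rho$ is $O(r^{1-i})$, and each remaining term has a factor with $i\geq2$, which is $O(r^{2-i})$. Each of these terms is therefore $O(r\cdot r^{m-1}\cdot r^{1-N}\cdot r^{-2m})=O(r^{1-3m})$. This proves \eqref{phi}.

Since $u\in H^m_0(\Omega)$, we have $\int_\Omega D^mu\cdot D^m\phi=\int_\Omega u(-\Delta)^m\phi$. Thus \eqref{parts} and \eqref{phi} give
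$$cd^{-m}\int_{B_{d/2}(x_0)}g\leq\|u\|_{L^\infty(\Omega)}\int_\Omega r^{1-3m}+\|D^mu\|_{L^2(\dOmega)}\Big(\int_\dOmega r^{2-2N}\Big)^{1/2}.$$
As $r\geq d$, we have $\int_\Omega r^{1-3m}\leq d^{\frac12-m}\int_\Omega r^{\frac12-N}\leq Cd^{\frac12-m}$. The area of $\dOmega\cap B_s(z)$ is at most $Cs^{N-1}$, so summing over dyadic values $s\geq d$ gives $\int_\dOmega r^{2-2N}\leq Cd^{1-2m}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{domain}]
As $u\geq-C\Lambda$, it remains to bound $M$. Let $x_0$ be a maximum point and suppose that $M$ is large. Then $d\leq e^{-c_0M}$ by Proposition \ref{key}, so Lemma \ref{test} applies. Using Proposition \ref{key} again, together with \eqref{growth} and Lemmas \ref{rellich} and \ref{test}, we get
$$c_0\leq\int_{B_{d/2}(x_0)}f(u)\leq Cd^N+C\int_{B_{d/2}(x_0)}g\leq CM\sqrt d\leq CMe^{-c_0M/2}.$$
Hence $M\leq C$.
\end{proof}

\section*{Appendix A: The Green function up to a bounded error}

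The bound $|G|\leq C\log(1+d_\Omega(x)/|x-y|)$ is contained in the work of Mayboroda and Maz'ya \cite{MM}, and uniform estimates that keep the exact coefficient $\kappa$ appear in \cite{dOSS2}. We include a direct proof of the version used above.

\begin{propA}
Estimate \eqref{green} holds with a constant depending only on $\Omega$.
\end{propA}
\begin{proof}
Let $\Gamma(y):=\kappa\chi(y)\log\frac1{|y|}$, where $\chi\in C_c^\infty(B_{1/2})$ equals $1$ near $0$. Then $(-\Delta)^m\Gamma=\delta_0-\zeta$ with $\zeta\in C_c^\infty(B_{1/2})$, and $\Gamma(y)-\kappa\log(1+1/|y|)$ is bounded on $\R^N\setminus\{0\}$. Fix $x\in\Omega$ and put $d=d_\Omega(x)$. Since $N=2m$,
$$G(x,y)=\Gamma\Big(\frac{y-x}d\Big)+w(y),$$
where $w\in H^m_0(\Omega)$ solves $(-\Delta)^mw=\zeta_x:=d^{-N}\zeta\big(\frac{\cdot-x}d\big)$. It suffices to show that $|w|\leq C$.

On the support of $\zeta_x$ the function $d_\Omega$ is comparable to $d$. Hence $|\zeta_x|\leq Cd_\Omega^{-N}$ and $\|d_\Omega^m\zeta_x\|_{L^2}\leq C$. Hardy's inequality \cite[Theorem 1.4.4.4]{Gr} states that $\|d_\Omega^{-m}w\|_{L^2}\leq C\|D^mw\|_{L^2}$ on $H^m_0(\Omega)$. Therefore
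$$\|d_\Omega^{-m}w\|_{L^2}^2\leq C\|D^mw\|_{L^2}^2=C\int_\Omega\zeta_xw\leq C\|d_\Omega^{-m}w\|_{L^2},$$
so $\int_\Omega d_\Omega^{-N}w^2\leq C$. For $y\in\Omega$ and $s=d_\Omega(y)/2$, the rescaled interior estimate for $(-\Delta)^m$ now gives
\[
|w(y)|\leq C\Big(s^{-N}\int_{B_s(y)}w^2\Big)^{1/2}+Cs^{2m}\sup_{B_s(y)}|\zeta_x|\leq C.\qedhere
\]
\end{proof}

\begin{thebibliography}{dOSS2}
\bibitem[Ad]{Adams} Adams D.R. {\em A sharp inequality of J. Moser for higher order derivatives.} Ann. of Math. (2) 128 (1988), 385--398.

\bibitem[BGW]{BGW} Berchio E., Gazzola F., Weth T. {\em Radial symmetry of positive solutions to nonlinear polyharmonic Dirichlet problems.} J. Reine Angew. Math. 620 (2008), 165--183.

\bibitem[BM]{BM} Brezis H., Merle F. {\em Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions.} Comm. Partial Differential Equations 16 (1991), 1223--1253.

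\bibitem[CL]{CL} Chen W., Li C. {\em Classification of solutions of some nonlinear elliptic equations.} Duke Math. J. 63 (1991), 615--622.

\bibitem[dFLN]{dFLN} de Figueiredo D.G., Lions P.-L., Nussbaum R.D. {\em A priori estimates and existence of positive solutions of semilinear elliptic equations.} J. Math. Pures Appl. (9) 61 (1982), 41--63.

\bibitem[dOSS1]{dOSS1} do \'O J.M., Sani F., Silva V.R. {\em A Brezis--Merle inequality for the biharmonic operator with Dirichlet boundary conditions in four-dimensional balls.} arXiv:2610.27212.

\bibitem[dOSS2]{dOSS2} do \'O J.M., Sani F., Silva V.R. {\em Sharp Brezis--Merle inequalities for polyharmonic Dirichlet problems: extremal measures and critical asymptotics.} arXiv:2610.29626.

\bibitem[FKK]{FKK} Frank R.L., K\"onig T., Kova\v{r}\'{\i}k H. {\em Blow-up of solutions of critical elliptic equations in three dimensions.} arXiv:2102.10525.

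\bibitem[GGS]{GGS} Gazzola F., Grunau H.-C., Sweers G. {\em Polyharmonic boundary value problems.} Lecture Notes in Mathematics 1991, Springer, 2010.

\bibitem[Gr]{Gr} Grisvard P. {\em Elliptic problems in nonsmooth domains.} Pitman, 1985.

\bibitem[KS]{KS} Kamburov N., Sirakov B. {\em Uniform a priori estimates for positive solutions of the Lane--Emden equation in the plane.} Calc. Var. Partial Differential Equations 57 (2018); arXiv:1802.00843.

\bibitem[L]{Lin} Lin C.-S. {\em A classification of solutions of a conformally invariant fourth order equation in $\R^n$.} Comment. Math. Helv. 73 (1998), 206--231.

\bibitem[MR]{MR} Mancini G., Romani G. {\em Uniform bounds for higher-order semilinear problems in conformal dimension.} Nonlinear Anal. 192 (2020); arXiv:1710.05354.

\bibitem[Ma]{Mart} Martinazzi L. {\em Classification of solutions to the higher order Liouville's equation on $\R^{2m}$.} Math. Z. 263 (2009), 307--329.

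\bibitem[MM]{MM} Mayboroda S., Maz'ya V. {\em Pointwise estimates for the polyharmonic Green function in general domains.} arXiv:0903.1040.

\bibitem[Re]{Rey} Rey O. {\em The role of the Green's function in a nonlinear elliptic equation involving the critical Sobolev exponent.} J. Funct. Anal. 89 (1990), 1--52.

\bibitem[RoWe]{RoWe} Robert F., Wei J. {\em Asymptotic behavior of a fourth order mean field equation with Dirichlet boundary condition.} Indiana Univ. Math. J. 57 (2008), 2039--2060.

\bibitem[Rom]{Rom} Romani G. {\em A-priori bounds for a quasilinear problem in critical dimension.} arXiv:1802.05777.

\bibitem[Sh]{Sh} Shafrir I. {\em A $\sup+\inf$ inequality for the equation $-\Delta u=Ve^u$.} C. R. Acad. Sci. Paris S\'er. I Math. 315 (1992), 159--164.
\end{thebibliography}
\end{document}
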